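\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\sfc}{{\mathsf c}}
\newcommand{\sfs}{{\mathsf s}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
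\theoremstyle{remark}
\newtheorem*{remark*}{\bf Remark}

\begin{document}

\title[The Josephson effect in BCS theory]{The Josephson effect in BCS theory:
self-consistent point contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let several superconducting electrodes, modelled by lattices $\Z^d$ with $d\geq3$,
be joined by a contact of finite size and arbitrary strength. We minimise the
non-linear BCS free energy with prescribed phases at infinity. In the weak coupling
limit, uniformly in the temperature below the critical one, we express the minimum,
the bound states and the supercurrent through the normal state scattering matrix.
For this model, this proves Beenakker's formula for the Josephson current with no
assumption on the shape of the pair potential.
\end{abstract}

\maketitle

\section{Introduction}\label{sec.a}

Let two superconductors with the same energy gap $\Delta$ be joined by a small
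contact, and suppose that the phases of their pair potentials differ by $\varphi$.
B.~D.~Josephson \cite{Jos} predicted that a stationary current then flows through
the contact. This current was computed for tunnel junctions in \cite{AB} and for
ballistic contacts in \cite{KO}. Both answers are special cases of the formula of
C.~W.~J.~Beenakker \cite{Bee1,Bee2}, which in the units $e=\hbar=k_B=1$ reads
\begin{equation}
J=\frac{\Delta}{2}\sum_k\frac{\calT_k\sin\varphi}{b_k}\tanh\frac{\Delta b_k}{2T},
\qquad b_k=\sqrt{1-\calT_k\sin^2(\varphi/2)}.
\label{a1}
\end{equation}
Here $T$ is the temperature and $\calT_k$ are the transmission eigenvalues of the
contact in the normal state. See \cite{GKI} for a survey and \cite{Akh} for recent
work on junctions which are not short.

In the Bardeen--Cooper--Schrieffer (BCS) theory, the pair potential $\Psi(x)$ has to
be found by minimising a non-linear functional. The derivations of \eqref{a1} bypass
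this step and postulate that $\Psi$ is constant in each electrode. This postulate,
known as the \emph{rigid boundary condition}, is supported by physical arguments
(see \cite{Lik} and \cite[Section~2]{Bee2}) and by numerical computations \cite{LMG}.
It is not exact; in particular, the conservation of the current relies on $\Psi$ being
self-consistent \cite{SF}. As far as we know, the problem of deducing \eqref{a1} from
the BCS functional has remained open. The rigorous treatments \cite{RU,LV} of the
Josephson effect use models where each electrode has a single order parameter by
construction. The mathematical results on inhomogeneous BCS states mostly concern
either the vicinity of the critical temperature $T_c$ with weak, slowly varying
fields \cite{FHSS,FHO}, or the linear equation for $T_c$ \cite{HRS}; see also the
survey \cite{HS}. A contact is a strong perturbation on the atomic scale, and
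\eqref{a1} is meant to hold down to $T=0$.

Here we solve this problem for the lattice BCS functional with an on-site attraction
of strength $g$. The contact is a finite Hermitian matrix, possibly dependent on the
spin, which joins $n\geq1$ copies of $\Z^d$, $d\geq3$. Let $F(\phi)$ be the free
energy of the contact, minimised over all pair potentials with the phases
$\phi=(\phi_1,\dots,\phi_n)$ at infinity. Put $f_T(\lambda)=T\log(2\cosh(\lambda/2T))$,
$f_0(\lambda)=\abs{\lambda}/2$ and $\Theta=\max\{\Delta,T\}$. We show
(Theorem~\ref{th1}) that, for some $\gamma>0$,
\begin{equation}
F(\phi)=\sum_j\bigl(f_T(\Delta)-f_T(\Delta\cos\tfrac{\theta_j}{2})\bigr)
+O(\Delta^2\Theta^{\gamma-1}),\qquad g\to0,
\label{a2}
\end{equation}
uniformly in $\phi$ and $0\leq T<T_c$. The numbers $e^{i\theta_j}$ are the eigenvalues
of a unitary operator $S(\phi)$ which compares the scattering of electrons with the
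scattering of holes. The sum in \eqref{a2} is of the order $\Delta^2/\Theta$, and
$\Theta\to0$ as $g\to0$. Along with \eqref{a2}, we prove the following:
\begin{enumerate}[\rm (i)]
\item
Minimising pair potentials exist, and they obey a quantitative form of the rigid
boundary condition (Theorem~\ref{th2}).
\item
The eigenvalues of the self-consistent Bogoliubov--de Gennes operator inside the gap
are asymptotically equal to $\Delta\cos(\theta_j/2)$ (Theorem~\ref{th3}).
\item
The current is found by differentiating the sum in \eqref{a2} (Theorem~\ref{th4}).
For two electrodes this is \eqref{a1}; see Corollary~\ref{cr5}.
\item
For one electrode, we obtain the Yu--Shiba--Rusinov formula for the bound state at a
magnetic impurity (Section~\ref{sec.b8}).
\end{enumerate}

For a rigid pair potential, we reduce the free energy to a determinant which involves
the scattering matrix. Such determinants are familiar in physics \cite{Bee2,BB}. To
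make the reduction exact, we use the auxiliary unitary operator of A.~V.~Sobolev and
D.~R.~Yafaev \cite{SobYaf}, in the form given in \cite[Section~4.2]{Push}. The main
new step is the lower bound of Theorem~\ref{thm.c2}, valid for all pair potentials
without any smallness assumption. It is proved by comparing, at each imaginary
frequency, the energy which a deformation of $\Psi$ can gain at the contact with the
energy which it costs in the electrodes.

We take the BCS functional as given and do not derive it from the many-body problem.
Our electrodes are translation invariant, the contact is fixed as $g\to0$, and there
is no coupling to the electromagnetic field.

\section{Main results}\label{sec.b}

\subsection{The operator $H(\Psi)$}\label{sec.b1}

Let $d\geq3$ and $X=\{1,\dots,n\}\times\Z^d$. For $x=(a,x')\in X$ we write
$\abs{x}=\abs{x'}$, and we use the notation $\jap{x}=(1+\abs{x}^2)^{1/2}$. Let $\Pi_a$
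be the projection in $\ell^2(X)$ onto the $a$-th electrode. The Fourier transform
$\hat u(p)=\sum_{x'}u(\cdot,x')e^{-ipx'}$ is a $\C^n$-valued function on the torus
$(\R/2\pi\Z)^d$. On the torus, $dp$ is the normalised Lebesgue measure and $\abs{p}$
is the distance to the origin.

Let $h_0$ act in $\ell^2(X)$ as the Fourier multiplier by a real even trigonometric
polynomial $\epsilon(p)$. The Fermi energy is zero, and $\Sigma=\{p\mid\epsilon(p)=0\}$
is the Fermi surface. We assume that
\begin{equation}
\begin{split}
&\text{$\Sigma\neq\varnothing$ and $\nabla\epsilon\neq0$ on $\Sigma$;}\\
&\text{$\Sigma$ contains no open piece of a hyperplane;}\\
&\text{$\Sigma+q\not\subset\Sigma$ for all $q\neq0$.}
\end{split}
\label{b1}
\end{equation}
For example, \eqref{b1} holds for $\epsilon(p)=\mu-\sum_j\cos p_j$ with $d-2<\mu<d$.
Indeed, $\Sigma$ is then a compact analytic hypersurface in $(-\pi,\pi)^d$, and its
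projection onto each coordinate circle is a proper arc.

Fix a finite set $K=\{1,\dots,n\}\times K_0$, and let $\chi:\ell^2(X)\to\ell^2(K)$ be
the restriction. The \emph{contact} is a pair of self-adjoint operators
$V_\uparrow$, $V_\downarrow$ in $\ell^2(K)$, extended by zero to $\ell^2(X)$. We put
$h_\uparrow=h_0+V_\uparrow$, $h_\downarrow=h_0+V_\downarrow$ and assume only that
\begin{equation}
\text{zero is an eigenvalue of neither $h_\uparrow$ nor $h_\downarrow$.}
\label{b2}
\end{equation}
For a bounded function $\Psi:X\to\C$, the Bogoliubov--de Gennes operator in
$\ell^2(X)\oplus\ell^2(X)$ is
$$
H(\Psi)=\begin{pmatrix}h_\uparrow&\Psi\\ \overline\Psi&-\overline{h}_\downarrow\end{pmatrix},
$$
where the bar denotes the complex conjugation of matrix entries. We write $H_0(\Psi)$
for the same operator with $V_\uparrow=V_\downarrow=0$.

\subsection{The free energy}\label{sec.b2}

If $X$ is replaced by a finite set, then the BCS functional (cf.\ \cite{HS}) is, up to
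a constant,
$$
\Tr H(0)\Gamma+T\Tr\bigl(\Gamma\log\Gamma+(I-\Gamma)\log(I-\Gamma)\bigr)
-g\sum_x\abs{\Gamma_{12}(x,x)}^2,\quad 0\leq\Gamma\leq I.
$$
Write $-g\abs{z}^2=\min_{w\in\C}(\abs{w}^2/g+2\Re\overline wz)$ and minimise over
$\Gamma$ first. This shows that the problem is equivalent to minimising
\begin{equation}
g^{-1}\sum_x\abs{\Psi(x)}^2-\Tr f_T(H(\Psi))
\label{b3}
\end{equation}
over $\Psi$. On the infinite set $X$ only differences of such expressions make sense.
We define them by means of perturbation determinants.

Let $m$ be the measure on $[0,\infty)$ which gives the mass $2T$ to each point
$(2k+1)\pi T$, $k=0,1,\dots$; for $T=0$ let $dm(\omega)=d\omega/\pi$. Then
\begin{equation}
f_T(\lambda)-f_T(\lambda')=\frac12\int\log\frac{\omega^2+\lambda^2}{\omega^2+\lambda'^2}\,dm(\omega).
\label{b4}
\end{equation}
For a bounded self-adjoint $H$ and a finite rank self-adjoint $\calV$, set
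\begin{equation}
\Omega(H+\calV,H)=-\int\log\abs{\det(I+\calV(H-i\omega)^{-1})}\,dm(\omega).
\label{b5}
\end{equation}
The determinant and its reciprocal are bounded by a power of $1+C/\omega$, and
$\norm{\Re(H-i\omega)^{-1}}\leq\norm{H}\omega^{-2}$. It follows that the integrand is
$O(\log(1+\omega^{-2}))$, with a constant depending only on $\norm{H}$,
$\norm{\calV}$ and the rank of $\calV$. The chain rule
$\Omega(H_3,H_1)=\Omega(H_3,H_2)+\Omega(H_2,H_1)$ holds. By \eqref{b4}, in finite
dimensions \eqref{b5} equals $-\Tr(f_T(H+\calV)-f_T(H))$.

The bulk gap $\Delta=\Delta(g,T)>0$ is determined by the BCS gap equation
\begin{equation}
\frac1g=\iint\frac{dp\,dm(\omega)}{\epsilon(p)^2+\Delta^2+\omega^2}.
\label{b6}
\end{equation}
The r.h.s.\ decreases in $\Delta$ and in $T$, and diverges as both tend to zero. Thus
there is $T_c=T_c(g)>0$ such that \eqref{b6} has a positive solution exactly when
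$0\leq T<T_c$, and this solution is unique. We put $\Theta=\max\{\Delta,T\}$. It is
well known that $\Theta$ is comparable to $T_c$ and is exponentially small in $1/g$;
our proofs use only the bound $\Theta\leq 2g$, which follows from \eqref{c1} below.

We regard $\phi\in\R^n$ as the function on $X$ equal to $\phi_a$ on the $a$-th
electrode. Call $\Psi$ \emph{admissible} if $\Psi-\Delta e^{i\phi}$ has finite support.
For such $\Psi$, define
\begin{equation}
\calF(\Psi)=\frac1g\sum_x(\abs{\Psi(x)}^2-\Delta^2)
+\Omega\bigl(H(\Psi),H_0(\Delta e^{i\phi})\bigr)-\Omega\bigl(H(0),H_0(0)\bigr).
\label{b7}
\end{equation}
This is \eqref{b3}, measured from its value for the disconnected electrodes. We have
also subtracted the free energy of the contact in the normal state, which depends on
neither $\Psi$ nor $\phi$. Finally, set
$$
F(\phi)=\inf\{\calF(\Psi)\mid\text{$\Psi$ is admissible}\}.
$$

\subsection{The scattering matrix}\label{sec.b3}

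For $E>0$ write
$$
Y(E)=\chi(h_0-iE)^{-1}\chi^*=A(E)+iB(E),\qquad A(E)=A(E)^*,\quad B(E)\geq0.
$$
Let $d\nu=(2\pi)^{-d}\abs{\nabla\epsilon}^{-1}dS$, where $dS$ is the surface measure on
$\Sigma$, and define $Z:\ell^2(K)\to L^2(\Sigma,\nu;\C^n)$ by $Zf=\hat f|_\Sigma$. The
limit $Y(0)=Y(+0)$ exists and $B(0)=\pi Z^*Z$. If $V$ is self-adjoint in $\ell^2(K)$
and zero is not an eigenvalue of $h_0+V$, then $I+VY(0)$ is invertible (see
Lemma~\ref{lma.c3}). The scattering matrix of the pair $h_0$, $h_0+V$ at the Fermi
energy is given by the stationary formula (see \cite{Yafaev})
$$
S[V]=I-2\pi iZ(I+VY(0))^{-1}VZ^*.
$$
Consider the unitary operator
$$
S(\phi)=e^{i\phi}\,S[\overline V_\downarrow]^*\,e^{-i\phi}\,S[V_\uparrow].
$$
Since $S(\phi)-I$ has finite rank, $S(\phi)$ has finitely many eigenvalues other than
$1$. We list them with multiplicities as $e^{i\theta_j}$, $0<\theta_j<2\pi$, and put
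$$
\Phi(\phi)=\sum_j\bigl(f_T(\Delta)-f_T(\Delta\cos\tfrac{\theta_j}2)\bigr).
$$

\subsection{Main result}\label{sec.b4}

\begin{theorem}\label{th1}
Assume \eqref{b1} and \eqref{b2}. There exist $\gamma\in(0,1)$, $g_0>0$ and $C>0$ such
that for all $0<g<g_0$, $0\leq T<T_c$ and $\phi\in\R^n$,
\begin{equation}
\abs{F(\phi)-\Phi(\phi)}\leq C\Delta^2\Theta^{\gamma-1}.
\label{b8}
\end{equation}
\end{theorem}

We prove this theorem in Section~\ref{sec.c}.

\begin{remark*}
\begin{enumerate}[\rm 1.]
\item
By \eqref{b4}, $\Phi(\phi)$ is comparable to
$\Delta^2\Theta^{-1}\sum_j\sin^2(\theta_j/2)$. Thus, for a fixed $\phi$ with
$S(\phi)\neq I$, the relative error in \eqref{b8} is $O(\Theta^\gamma)$ on the whole
interval $0\leq T<T_c$. We have not tried to optimise $\gamma$.
\item
Assumption \eqref{b2} cannot simply be dropped. Suppose that the contact cuts off one
site and gives it zero energy. At $T=0$ this site contributes
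$\abs{\Psi}^2/g-\abs{\Psi}$ to \eqref{b3}. The minimum of this expression is $-g/4$,
which is much larger than $\Delta$ in absolute value.
\item
The restriction $d\geq3$ enters through Hardy's inequality. It is natural, since for
$d\leq2$ a phase can be unwound at an arbitrarily small cost in Dirichlet energy.
\end{enumerate}
\end{remark*}

\subsection{Equilibrium pair potentials and bound states}\label{sec.b5}

One cannot expect the infimum $F(\phi)$ to be attained at an admissible $\Psi$. We say
that $\Psi$ is an \emph{equilibrium pair potential} if it is the pointwise limit of a
sequence of admissible $\Psi_k$ with $\calF(\Psi_k)\to F(\phi)$. If $T>0$, the
corresponding state is $\Gamma=(I+e^{H(\Psi)/T})^{-1}$. If $T=0$ and $H(\Psi)$ is
invertible, $\Gamma$ is the spectral projection of $H(\Psi)$ for $(-\infty,0)$.

\begin{theorem}\label{th2}
Under the hypotheses of Theorem~\ref{th1}, for all $0<g<g_0$, $0\leq T<T_c$ and
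$\phi\in\R^n$ an equilibrium pair potential exists. Every such $\Psi$ has the form
\begin{equation}
\Psi=\Delta e^{i\phi}(1+v_1+v_2),\qquad
\norm{v_1}_{\ell^2}^2\leq C\Theta^{\gamma-1},\quad \norm{v_2}_{\ell^\infty}\leq C\Theta,
\label{b9}
\end{equation}
where $v_1$ and $v_2$ tend to zero at infinity. If $T>0$ or $H(\Psi)$ is invertible,
then $\Psi$ solves the self-consistency equation
\begin{equation}
\Psi(x)=-g\,\Gamma_{12}(x,x),\qquad x\in X.
\label{b10}
\end{equation}
\end{theorem}

A ball whose radius is the coherence length $1/\Theta$ contains about $\Theta^{-d}$
sites. By \eqref{b9}, $\Psi$ differs from $\Delta e^{i\phi}$ by a fixed fraction of
$\Delta$ at no more than $O(\Theta^{\gamma-1})$ sites.

\begin{theorem}\label{th3}
Assume \eqref{b1} and \eqref{b2}. Fix $\phi$ and two numbers $-1<\zeta_1<\zeta_2<1$
distinct from all $\cos(\theta_j/2)$. Then for all sufficiently small $g$, all
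$0\leq T<T_c$ and every equilibrium pair potential $\Psi$, the spectrum of $H(\Psi)$ in
$[\zeta_1\Delta,\zeta_2\Delta]$ consists of eigenvalues of total multiplicity
$\#\{j\mid\zeta_1<\cos(\theta_j/2)<\zeta_2\}$.
\end{theorem}

\begin{remark*}
In particular, $\Delta^{-1}\dist(0,\sigma(H(\Psi)))\to\sqrt{1-\alpha^2}$, where
$\alpha=\frac12\norm{S(\phi)-I}$. By the results of A.~Pushnitski \cite{Push}, $\alpha$
is the essential norm of the difference of the Fermi projections of $h_\uparrow$ and
$e^{i\phi}\overline h_\downarrow e^{-i\phi}$. So the contact keeps a gap of the order
$\Delta$ exactly when these projections form a Fredholm pair.
\end{remark*}

\subsection{The current}\label{sec.b6}

The one-particle density matrices of the two spin species are $\Gamma_{11}$ and
$I-\overline\Gamma_{22}$. Hence the current which enters the $a$-th electrode through
the contact is
$$
J_a=\Tr\bigl(i[V_\uparrow,\Pi_a]\Gamma_{11}\bigr)
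+\Tr\bigl(i[V_\downarrow,\Pi_a](I-\overline\Gamma_{22})\bigr).
$$
At $T=0$ the function $\Phi$ may have corners where $-1$ is an eigenvalue of $S(\phi)$.
We stay away from these points by fixing $\delta>0$ and requiring that
\begin{equation}
T\geq\delta\Delta\qquad\text{or}\qquad\abs{\cos(\theta_j/2)}\geq\delta\ \text{ for all $j$.}
\label{b11}
\end{equation}

\begin{theorem}\label{th4}
Assume \eqref{b1} and \eqref{b2}. For every $\delta\in(0,1)$ there exist $g_\delta>0$
and $C_\delta>0$ with the following property. Let $0<g<g_\delta$, $0\leq T<T_c$, let
\eqref{b11} hold and let $\Psi$ be an equilibrium pair potential. Then $H(\Psi)$ is
invertible if $T=0$, the function $\Phi$ is differentiable at $\phi$, and
$$
\Bigl\lvert J_a-2\frac{\partial\Phi}{\partial\phi_a}(\phi)\Bigr\rvert
\leq C_\delta\Delta^2\Theta^{\gamma-1},\qquad a=1,\dots,n.
$$
\end{theorem}

Theorems~\ref{th2}--\ref{th4} are proved in Section~\ref{sec.d}.

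\subsection{Example: two electrodes}\label{sec.b7}

Let $n=2$, $\varphi=\phi_1-\phi_2$, and let the contact be invariant under time
reversal, i.e.\ $\overline V_\downarrow=V_\uparrow$. Write
$S_0=S[V_\uparrow]=\left(\begin{smallmatrix}r&t'\\ t&r'\end{smallmatrix}\right)$ with
respect to the two electrodes. The transmission eigenvalues $\calT_k$ are the non-zero
eigenvalues of $t^*t=I-r^*r$. As $r-I$ has finite rank, they are also the non-zero
eigenvalues of $t't'^*=I-rr^*$. The numbers $2\sin(\theta_j/2)$ are the non-zero
singular values of
$$
S_0-e^{i\phi}S_0e^{-i\phi}=
\begin{pmatrix}0&(1-e^{i\varphi})t'\\ (1-e^{-i\varphi})t&0\end{pmatrix}.
$$
So for $e^{i\varphi}\neq1$ the list $\abs{\cos(\theta_j/2)}$ consists of the numbers
$b_k$ from \eqref{a1}, each taken twice. Theorems~\ref{th1} and \ref{th4} now give

\begin{corollary}\label{cr5}
Assume \eqref{b1}, \eqref{b2}, $n=2$ and $\overline V_\downarrow=V_\uparrow$. Then, as
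$g\to0$,
$$
F(\phi)=2\sum_k\bigl(f_T(\Delta)-f_T(\Delta b_k)\bigr)+O(\Delta^2\Theta^{\gamma-1})
$$
uniformly in $\varphi$ and $0\leq T<T_c$. If $T\geq\delta\Delta$ or
$\min_kb_k\geq\delta$, then for every equilibrium pair potential
$$
J_1=\frac{\Delta}{2}\sum_k\frac{\calT_k\sin\varphi}{b_k}\tanh\frac{\Delta b_k}{2T}
+O(\Delta^2\Theta^{\gamma-1}),
$$
where $\tanh$ is replaced by $1$ at $T=0$.
\end{corollary}

For instance, let the two origins be joined by a single real hopping amplitude $v\neq0$,
and let $y$ be the diagonal matrix entry of $(h_0-i0)^{-1}$. Then $\Im y>0$, condition
\eqref{b2} holds, and there is one transmission eigenvalue
$\calT=4v^2(\Im y)^2\abs{1-v^2y^2}^{-2}>0$.

\subsection{Example: a magnetic impurity}\label{sec.b8}

Let $n=1$, and let $V_\uparrow$, $V_\downarrow$ be potentials supported at the origin,
with the values $v_\uparrow\neq v_\downarrow$. With $y$ as above, the phase shifts are
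$\delta_\uparrow=-\arg(1+v_\uparrow y)$ and $\delta_\downarrow=-\arg(1+v_\downarrow y)$,
and the only eigenvalue of $S(\phi)$ other than $1$ is
$e^{2i(\delta_\uparrow-\delta_\downarrow)}$. By Theorem~\ref{th3}, $H(\Psi)$ has an
eigenvalue $\lambda$ with
$$
\abs{\lambda}=\Delta\bigl(\abs{\cos(\delta_\uparrow-\delta_\downarrow)}+o(1)\bigr),
$$
and any other eigenvalue in the gap lies within $o(\Delta)$ of its edges. This is the
Yu--Shiba--Rusinov formula, which is usually derived for a constant $\Psi$; see
\cite{BVZ}.

\section{Proof of Theorem~\ref{th1}}\label{sec.c}

Constants denoted by $C$, $c$, $c_0$ are positive and may depend on $\epsilon$ and on
the contact, but not on $g$, $T$, $\phi$, $\omega$ or the pair potential. We write
$\norm{\cdot}_2$ for both the $\ell^2$ norm and the Hilbert--Schmidt norm. For
$\omega\geq0$ we put
$$
E=\sqrt{\omega^2+\Delta^2},\qquad \sfc=\omega/E,\qquad\sfs=\Delta/E,\qquad
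\calE(p)=\sqrt{\epsilon(p)^2+E^2}.
$$
On the support of $m$ we have $\omega\geq\pi T$ and $E\geq\max\{\omega,\Theta\}$. For
any non-increasing function $f\geq0$,
\begin{equation}
\int f(\omega)\,dm\leq\int_0^\infty f(\omega)\,d\omega,\qquad
\int f(E)\,dm\leq\Theta f(\Theta)+\int_\Theta^\infty f(\omega)\,d\omega.
\label{c1}
\end{equation}
In the opposite direction,
\begin{equation}
m([r,8r))\geq r\quad\text{for $r\geq\Theta$.}
\label{c2}
\end{equation}

\subsection{Reduction to the rigid pair potential}\label{sec.c1}

Write $\Psi=e^{i\phi}(\Delta+u)$ and $\calF_u=\calF(\Psi)$. The conjugation by
$\diag(I,e^{i\phi})$ turns $H_0(\Delta e^{i\phi})$ into $H_*=H_0(\Delta)$ and $H(\Psi)$
into $H_*+U+W$, where
$$
U=\begin{pmatrix}0&u\\ \overline u&0\end{pmatrix},\quad
W=\begin{pmatrix}V_1&0\\0&-V_2\end{pmatrix},\quad
V_1=V_\uparrow,\quad V_2=e^{i\phi}\overline V_\downarrow e^{-i\phi}.
$$
Let $\calU$ be the Hilbert space of all $u$ with $\hat u\in L^1$ and
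$\int\abs{q}^2\abs{\hat u(q)}^2dq<\infty$, this integral being the square of the norm.
Since $\abs{q}^{-2}$ is integrable for $d\geq3$, this norm dominates
$\norm{\hat u}_{L^1}\geq\norm{u}_\infty$. Elements of $\calU$ tend to zero at infinity.
For $0<E\leq1$ and $u\in\calU$ set
$$
\beta_E(u)=\frac1E\int\min\{1,\abs{q}^2/E^2\}\,\abs{\hat u(q)}^2dq.
$$
Note that $E\beta_E$ is non-increasing and $E^3\beta_E$ is non-decreasing in $E$.

Let $\eta\in(0,1]$ be the exponent from Lemma~\ref{lma.c3} below, and put
$\kappa=\eta/(2d)$, $\gamma=\kappa/10$. The rest of this section is devoted to the
following two statements, in which \eqref{b1}, \eqref{b2} are assumed and $g$ is
sufficiently small.

\begin{lemma}\label{lma.c1}
We have $\abs{\calF_0-\Phi(\phi)}\leq C\Delta^2\Theta^{-3/4}$.
\end{lemma}

\begin{theorem}\label{thm.c2}
For every finitely supported $u$,
\begin{equation}
\calF_u\geq\calF_0+c\,\Theta\beta_\Theta(u)-C\Delta^2\Theta^{\gamma-1}.
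\label{c3}
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th1}]
By \eqref{c3}, $\calF_0-C\Delta^2\Theta^{\gamma-1}\leq F(\phi)\leq\calF_0$. It remains
to apply Lemma~\ref{lma.c1} and to note that $\gamma<1/4$.
\end{proof}

\subsection{Estimates for $h_0$}\label{sec.c2}

Since $\nabla\epsilon\neq0$ on $\Sigma$, we have
\begin{equation}
\int\calE(p)^{-2}dp\leq C/E,\qquad E>0.
\label{c4}
\end{equation}
Within one electrode, $(h_0-iE)^{-1}$ is the convolution with the even function
$k_E(x)=\int e^{ipx}(\epsilon(p)-iE)^{-1}dp$. By \eqref{c4}, $\norm{k_E}_2^2\leq C/E$.

\begin{lemma}\label{lma.c3}
(i) There exists $\eta\in(0,1]$ such that
$\abs{k_E(x)}\leq C\jap{x}^{-\eta}\jap{Ex}^{-1}$ for $0<E\leq1$. For $E\geq1$ we have
$\abs{k_E(x)}\leq CE^{-1}\jap{x}^{-1}$.

(ii) The function $Y(E)=\chi(h_0-iE)^{-1}\chi^*$ is Lipschitz continuous near $E=0$ in
the half-plane $\Re E>0$, and $\norm{Y'(E)}\leq C\jap{E}^{-2}$ for $E>0$. Moreover,
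$B(0)=\pi Z^*Z$.

(iii) If $V$ is self-adjoint in $\ell^2(K)$ and zero is not an eigenvalue of $h_0+V$,
then $(I+VY(E))^{-1}$ exists and is bounded uniformly in $E\geq0$.
\end{lemma}

\begin{proof}
(i) Split $k_E$ by a smooth cut-off $\psi(\epsilon(p))$, where $\psi=1$ near zero and
$\psi$ is supported in a small interval $(-\lambda_0,\lambda_0)$. The part away from
$\Sigma$ is $O(\jap{x}^{-2})$ uniformly in $E\leq1$. The other part equals
\begin{equation}
\int_{-\lambda_0}^{\lambda_0}\frac{w_x(\lambda)}{\lambda-iE}\,d\lambda,\qquad
w_x(\lambda)=\frac{\psi(\lambda)}{(2\pi)^d}\int_{\epsilon=\lambda}\frac{e^{ipx}\,dS}{\abs{\nabla\epsilon}}.
\label{c5}
\end{equation}
The function $w_x$ is smooth and $\abs{w_x'}\leq C\jap{x}$.

The hypersurface $\Sigma$ is compact, analytic and has no flat pieces, so it is of some
finite type $l$. This means that in local coordinates, for each unit vector $e$, some
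derivative of $e\cdot p$ of order between $1$ and $l$ is non-zero at each point. The
Fourier transform of a smooth density on such a hypersurface is $O(\jap{x}^{-1/l})$;
see \cite[Chapter~VIII, Sections~2.2 and 3.2]{Stein}. The constant there depends only on
a lower bound for these derivatives and on upper bounds for finitely many derivatives
of the parametrisation and of the density. So the estimate is uniform for the nearby
level sets, and $\abs{w_x}\leq C\jap{x}^{-1/l}$ if $\lambda_0$ is small. Thus the first
integral in \eqref{c5} is bounded by
$$
\pi\abs{w_x(0)}+C\int_0^{\lambda_0}\min\{\jap{x}^{-1/l},\jap{x}\lambda\}\frac{d\lambda}{\lambda}
\leq C\jap{x}^{-1/l}\log(2+\abs{x}).
$$
Hence $\abs{k_E(x)}\leq C\jap{x}^{-2\eta}$ with $\eta=1/(4l)$. On the other hand, two
integrations by parts give
$\abs{x}^2\abs{k_E(x)}\leq C\int\calE^{-3}dp\leq CE^{-2}$, and so
$\abs{k_E(x)}\leq C\jap{Ex}^{-2}$. The geometric mean of the two bounds is the required
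one. For $E\geq1$, one integration by parts suffices.

(ii) Up to a function analytic near $E=0$, the entries of $Y(E)$ are the Cauchy
integrals \eqref{c5} of smooth compactly supported densities. Such integrals are smooth
up to the boundary, and the Sokhotski--Plemelj formula gives $B(0)=\pi Z^*Z$. Away from
zero, use $\norm{Y'(E)}\leq E^{-2}$.

(iii) For $E>0$ the inverse exists because $h_0+V$ is self-adjoint, and $Y(E)\to0$ as
$E\to\infty$. So it suffices to consider $E=0$. Let $f+VY(0)f=0$. Then
$(Y(0)f,f)=-(Y(0)f,VY(0)f)$ is real, whence $Zf=0$. Therefore $\hat f/\epsilon$ is
bounded, and it is the Fourier transform of some $f_1\in\ell^2(X)$. We have
$\chi f_1=Y(0)f$ and $h_0f_1=f=-Vf_1$. By the hypothesis, $f_1=0$ and so $f=0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lma.c1}}\label{sec.c3}

For bounded $u$ let $R_u(z)=(H_*+U-z)^{-1}$ and $G_u(z)=\chi R_u(z)\chi^*$, where
$\chi$ acts on both components. If the argument is omitted, it is $z=i\omega$. Since
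$H_*^2=h_0^2+\Delta^2$, we have
\begin{equation}
R_0=(H_*+i\omega)(h_0^2+E^2)^{-1},\qquad
G_0=\begin{pmatrix}A+i\sfc B&\sfs B\\ \sfs B&-A+i\sfc B\end{pmatrix},
\label{c6}
\end{equation}
where $A=A(E)$, $B=B(E)$. We compare $G_0$ with its normal state counterpart
$G_N(E)=\diag(A+iB,-A+iB)$. Put
$$
\tau=(I+WG_0)^{-1}W,\qquad \tau_N=(I+WG_N)^{-1}W=\diag(t_1,-t_2^*),
$$
where $t_j=(I+V_jY(E))^{-1}V_j$. The operator $e^{i\phi}$ commutes with $Y(E)$. So by
Lemma~\ref{lma.c3}(iii), $\tau_N$ is bounded uniformly in $E\geq0$ and $\phi$. Following
\cite{SobYaf,Push}, consider the operators
$$
S_j(E)=I-2iB^{1/2}t_jB^{1/2},\qquad j=1,2,
$$
in $\ell^2(K)$. They are unitary, because $t_j-t_j^*=-2it_j^*Bt_j$. Set
$$
P(E)=\tfrac14(S_1-S_2)^*(S_1-S_2),\qquad
\Lambda=(1-\sfs^2\norm{P(E)})^{-1/2}.
$$
As $0\leq P(E)\leq I$, we have $1\leq\Lambda\leq E/\omega$.

\begin{lemma}\label{lma.c4}
(i) Let $E\geq0$, and let $G_0$ be given by the second formula in \eqref{c6} with
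arbitrary complex numbers $\sfc$, $\sfs$ such that $\sfc^2+\sfs^2=1$. Then
\begin{equation}
\det(I+WG_0)=\det(I+WG_N)\,\det\bigl(\tfrac{1+\sfc}2+\tfrac{1-\sfc}2S_2^*S_1\bigr).
\label{c7}
\end{equation}
(ii) If $\omega\geq0$ and $\Lambda<\infty$, then $I+WG_0$ is invertible and
$\norm{\tau-\tau_N}\leq C\sfs\Lambda$.

(iii) The eigenvalues of $S_2(0)^*S_1(0)$ other than $1$ are the numbers
$e^{i\theta_j}$.
\end{lemma}

\begin{proof}
(i) Let $M=\left(\begin{smallmatrix}i(\sfc-1)&\sfs\\ \sfs&i(\sfc-1)\end{smallmatrix}\right)$,
so that $G_0=G_N+B^{1/2}MB^{1/2}$ and
\begin{equation}
I+WG_0=(I+WG_N)(I+\tau_NB^{1/2}MB^{1/2}).
\label{c8}
\end{equation}
The last factor has the same determinant as
$$
Q=I+B^{1/2}\tau_NB^{1/2}M=I+\tfrac1{2i}\diag(I-S_1,I-S_2^*)M.
$$
Choose $\xi_\pm$ with $\xi_\pm^2=(1\pm\sfc)/2$ and $2\xi_+\xi_-=\sfs$. Multiplying out,
one checks that
\begin{equation}
Q=(\xi_++i\xi_-\mathbb S)\begin{pmatrix}\xi_+&-i\xi_-\\-i\xi_-&\xi_+\end{pmatrix},
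\qquad\mathbb S=\begin{pmatrix}0&S_1\\S_2^*&0\end{pmatrix}.
\label{c9}
\end{equation}
The determinants of the two factors are $\det(\xi_+^2+\xi_-^2S_2^*S_1)$ and $1$.

(ii) Now $\xi_\pm\in[0,1]$, the second factor in \eqref{c9} is unitary, and
\begin{equation}
(\xi_+^2+\xi_-^2S_2^*S_1)^*(\xi_+^2+\xi_-^2S_2^*S_1)=I-\sfs^2P(E).
\label{c10}
\end{equation}
Further, $(\xi_++i\xi_-\mathbb S)(\xi_+-i\xi_-\mathbb S)=\xi_+^2+\xi_-^2\mathbb S^2$,
and both diagonal blocks of $\mathbb S^2=\diag(S_1S_2^*,S_2^*S_1)$ are unitarily
equivalent to $S_2^*S_1$. Hence $\norm{Q^{-1}}\leq2\Lambda$. From \eqref{c8} we get
$\tau-\tau_N=-\tau_NB^{1/2}MQ^{-1}B^{1/2}\tau_N$, and $\norm{M}\leq2\sfs$.

(iii) We argue as in \cite[Section~7.7]{Yafaev} and \cite[Section~4.2]{Push}. In the
polar decomposition $\sqrt\pi Z=\mathcal JB(0)^{1/2}$, the operator $\mathcal J$ is
isometric on $\Ran B(0)$. The operators $S_j(0)-I$ map into this subspace and vanish on
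its orthogonal complement, and $S[V_j]-I=\mathcal J(S_j(0)-I)\mathcal J^*$. Since
$S(\phi)=S[V_2]^*S[V_1]$, we obtain
$S(\phi)-I=\mathcal J(S_2(0)^*S_1(0)-I)\mathcal J^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma.c1}]
1. The function
$$
\varrho(E)=\log\abs{\det(I+WG_N(E))}=\sum_{j=1,2}\log\abs{\det(I+V_jY(E))}
$$
does not depend on $\phi$. By \eqref{b7}, \eqref{c7} and \eqref{c10},
\begin{equation}
\calF_0=-\frac12\int\Tr\log(I-\sfs^2P(E))\,dm-\int(\varrho(E)-\varrho(\omega))\,dm.
\label{c11}
\end{equation}
By Lemma~\ref{lma.c4}(iii), the non-zero eigenvalues of $P(0)$ are
$\sin^2(\theta_j/2)$. So \eqref{b4} gives
\begin{equation}
\Phi(\phi)=-\frac12\int\Tr\log(I-\sfs^2P(0))\,dm.
\label{c12}
\end{equation}
By Lemma~\ref{lma.c3}, $\abs{\varrho'(E)}\leq C\jap{E}^{-2}$. Since
$0\leq E-\omega\leq\Delta^2/E$, the last integral in \eqref{c11} is
$O(\Delta^2\log(1/\Theta))$ by \eqref{c1}.

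2. The operator square root is H\"older continuous with exponent $1/2$, and $S_2$
depends on $\phi$ only through the conjugation by $e^{i\phi}$. Therefore
\begin{equation}
\norm{P(E)-P(0)}+\norm{\partial_{\phi_a}P(E)-\partial_{\phi_a}P(0)}\leq CE^{1/2}.
\label{c13}
\end{equation}
Compare the ordered eigenvalues of $P(E)$ and $P(0)$, and use $I-\sfs^2P\geq\sfc^2$. We
see that the first integrand in \eqref{c11} differs from the integrand in \eqref{c12} by
at most $C\log(1+C\Delta^2E^{1/2}\omega^{-2})$. For $\omega\geq\Theta$ this is
$O(\Delta^2E^{-3/2})$, which contributes $O(\Delta^2\Theta^{-1/2})$. The range
$\omega<\Theta$ meets the support of $m$ only if $\Theta=\Delta$, and then it
contributes at most
$C\int_0^\infty\log(1+C\Delta^{5/2}\omega^{-2})d\omega\leq C\Delta^{5/4}$.
\end{proof}

\subsection{The energy of the electrodes}\label{sec.c4}

\begin{lemma}\label{lma.c5}
Let $u\in\calU$, $0<E\leq1$ and $\beta=\beta_E(u)$. Write $u=u_1+u_2$, where $\hat u_1$
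is supported in $\abs{q}\geq E$ and $\hat u_2$ in $\abs{q}<E$. Then
\begin{equation}
\norm{u_1}_2^2\leq E\beta,\qquad\norm{u_2}_\infty^2\leq CE^{d+1}\beta,\qquad
\norm{\jap{Ex}^{-1}u}_2^2\leq CE\beta.
\label{c14}
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Plancherel's theorem. The second follows from the Cauchy--Schwarz
inequality and $\int_{\abs{q}<E}E^2\abs{q}^{-2}dq\leq CE^d$. The discrete Hardy
inequality (see e.g.\ \cite{RS}) states that
$\norm{\jap{x}^{-1}f}_2^2\leq C\int\abs{q}^2\abs{\hat f}^2dq$ for $f\in\ell^2(\Z^d)$,
$d\geq3$; by Fatou's lemma it extends to $\calU$. Apply it to $u_2$ and use
$\jap{Ex}\geq E\jap{x}$. Together with the first bound, this gives the third.
\end{proof}

\begin{lemma}\label{lma.c6}
There exists $E_0\in(0,1]$ such that for $0<E\leq E_0$ and all $q$,
$$
\int\bigl(\calE(p)^{-1}-\calE(p+q)^{-1}\bigr)^2dp\geq cE^{-1}\min\{1,\abs{q}^2/E^2\}.
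$$
\end{lemma}

\begin{proof}
Suppose that the ratio of the integral to $E^{-1}\min\{1,\abs{q}^2/E^2\}$ tends to zero
along some sequence $E_k\to0$, $q_k\neq0$. We may assume that $q_k\to q$ and
$r_k=\abs{q_k}/E_k\to r\in[0,\infty]$. Near $\Sigma$ choose smooth coordinates
$p=p(y,\lambda)$, $y\in\Sigma$, with $\epsilon(p(y,\lambda))=\lambda$ and $p(y,0)=y$.
Restrict the integration to $\lambda=E_kt$, $\abs{t}\leq1$. We find that the functions
$$
\psi_k(y,t)=\frac{\jap{t}^{-1}-\jap{t_k}^{-1}}{\min\{1,r_k\}},\qquad
t_k=\frac{\epsilon(p(y,E_kt)+q_k)}{E_k},
$$
tend to zero in $L^2(\Sigma\times[-1,1])$. By Fatou's lemma, it suffices for a
contradiction to show that they have a non-zero limit on a set of positive measure.

If $q\neq0$, then by \eqref{b1} we have $\epsilon(y+q)\neq0$ on a non-empty open subset
of $\Sigma$. There $\abs{t_k}\to\infty$ and $\psi_k\to\jap{t}^{-1}$.

If $q=0$, we may assume that $q_k/\abs{q_k}\to e$. Then $t_k=t+r_k(v(y)+o(1))$ with
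$v=e\cdot\nabla\epsilon$. The function $v$ does not vanish identically on $\Sigma$, as
otherwise $\Sigma$ would be invariant under the translations along $e$. Where $v\neq0$,
the limit of $\psi_k$ is
$$
vt\jap{t}^{-3},\qquad\frac{\jap{t}^{-1}-\jap{t+rv}^{-1}}{\min\{1,r\}},\qquad\jap{t}^{-1}
$$
for $r=0$, $0<r<\infty$ and $r=\infty$ respectively. It is non-zero for a.e.\ $t$.
\end{proof}

For finitely supported $u$, the free energy of the disconnected electrodes is
$$
\mathcal B(u)=g^{-1}\sum_x(\abs{\Delta+u(x)}^2-\Delta^2)+\Omega(H_*+U,H_*).
$$
The next lemma is a quantitative version of the known fact that a constant pair
potential minimises this energy; cf.\ \cite{BLS,HS}. We shall use the inequality
\begin{equation}
\log\abs{\det(I+\calV)}\leq\Re\Tr\calV+\tfrac12\norm{\calV}_2^2,
\label{c15}
\end{equation}
valid for any finite rank operator $\calV$. It follows by applying
$\log\abs{1+z}\leq\Re z+\abs{z}^2/2$ to the eigenvalues of $\calV$.

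\begin{lemma}\label{lma.c7}
We have $\mathcal B(u)\geq c_0\int_{E\leq E_0}\beta_E(u)\,dm$.
\end{lemma}

\begin{proof}
Regard $\calE$ as the operator $(h_0^2+E^2)^{1/2}$. It commutes with $R_0$, and
$\calE R_0$ is unitary. Apply \eqref{c15} to the operator
$\calE^{-1/2}U\calE^{-1/2}(\calE R_0)$, which is similar to $UR_0$. Using \eqref{c6}, we
get
$$
\log\abs{\det(I+UR_0)}\leq2\Delta\sum_x\Re u(x)\int\frac{dp}{\calE(p)^2}
+\iint\frac{\abs{\hat u(q)}^2\,dp\,dq}{\calE(p)\calE(p+q)}.
$$
Now substitute \eqref{b6} for $g^{-1}$ in the definition of $\mathcal B(u)$. The terms
linear in $u$ cancel, and we are left with
$$
\mathcal B(u)\geq\frac12\iiint\abs{\hat u(q)}^2\bigl(\calE(p)^{-1}-\calE(p+q)^{-1}\bigr)^2dp\,dq\,dm.
$$
It remains to discard $E>E_0$ and to use Lemma~\ref{lma.c6}.
\end{proof}

\subsection{The resolvent at the contact}\label{sec.c5}

By the resolvent identity, $D=G_u-G_0$ can be written as
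$$
D=D_1+D_2,\qquad D_1=-\chi R_0UR_0\chi^*,\qquad D_2=\chi R_0UR_uUR_0\chi^*.
$$
Let $\rho(x)=\sum_{y\in K}\abs{(h_0-iE)^{-1}(x,y)}$ and
$\mu=\sum_x\abs{u(x)}\rho(x)^2$. Since $h_0$ is real, \eqref{c6} shows that for
$y\in K$ the diagonal entries of the $2\times2$ matrices $R_0(x,y)$ and $R_0(y,x)$ are
$O(\rho(x))$, while the off-diagonal ones are $O(\sfs\rho(x))$. As $U$ is off-diagonal,
it follows that
\begin{equation}
\norm{D_1}\leq C\mu,\qquad\norm{(D_1)_{11}}+\norm{(D_1)_{22}}\leq C\sfs\mu.
\label{c16}
\end{equation}
The point of the next lemma is the small factor $E^\kappa$.

\begin{lemma}\label{lma.c8}
Let $u\in\calU$, and suppose that $R_u$ exists (this is automatic for $\omega>0$).

(i) If $E\leq1$ and $\beta=\beta_E(u)$, then
$$
\mu\leq CE^\kappa\beta^{1/2},\qquad
\norm{D_2}\leq CE^\kappa\beta(1+\beta^{1/2})(1+E\norm{R_u}).
$$
(ii) Fix $E_1\in(0,1]$ and put $N=\norm{\jap{x}^{-1}u}_2$. If $E\geq E_1\geq2\Delta$,
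then
$$
\mu+\norm{D}\leq C(E_1)E^{-2}N,\qquad\norm{D_2}\leq C(E_1)E^{-2}N^2.
$$
\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lma.c3}(i) and \eqref{c14},
\begin{equation}
\norm{\jap{x}^\eta u\rho}_2\leq C\norm{\jap{Ex}^{-1}u}_2\leq C(E\beta)^{1/2}.
\label{c17}
\end{equation}
Let $r=E^{-1/(2d)}$, so that $1\leq r\leq1/E$, $r^{d/2}=E^{-1/4}$ and
$r^{-\eta}=E^\kappa$; note that $\kappa<1/4$. We have $\rho\leq C$ and
$\norm{\rho}_2\leq CE^{-1/2}$. Considering $\abs{x}\leq r$ and $\abs{x}>r$ separately,
we get
$$
\norm{\jap{x}^{-\eta}\rho}_2\leq C(E^{-1/4}+E^{\kappa-1/2})\leq CE^{\kappa-1/2}.
$$
Together with \eqref{c17}, this gives the bound for $\mu$.

Next, insert $\jap{x}^{\eta}\jap{x}^{-\eta}$ to the left of $R_u$ in $D_2$. By
\eqref{c17},
$$
\norm{D_2}\leq CE\beta\,\norm{\jap{x}^{-\eta}R_u}
\leq CE\beta\bigl(E^\kappa\norm{R_u}+\norm{\mathbf 1_rR_u}\bigr),
$$
where $\mathbf 1_r$ is the indicator of the set $\abs{x}\leq r$. Write
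$\mathbf 1_rR_u=\mathbf 1_rR_0-\mathbf 1_rR_0UR_u$. By \eqref{c4},
$\norm{\mathbf 1_rR_0}_2\leq Cr^{d/2}E^{-1/2}=CE^{-3/4}$. For $\abs{y}\leq r\leq1/E$,
Lemma~\ref{lma.c3}(i) gives $\norm{R_0(y,x)}\leq C\jap{Ex}^{-1}$, and so
$$
\norm{\mathbf 1_rR_0U}_2\leq Cr^{d/2}(E\beta)^{1/2}=CE^{1/4}\beta^{1/2}.
$$
Combining these estimates, we obtain the bound for $D_2$.

(ii) Here $\norm{R_u}\leq1/\omega\leq2/E$, $\norm{\rho}_2\leq C/E$ and
$\norm{u\rho}_2\leq C(E_1)E^{-1}N$. This gives the bounds for $\mu$ and $D_2$. For $D$,
use $D=-\chi R_uUR_0\chi^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.c2}}\label{sec.c6}

1. By the chain rule for $\Omega$,
\begin{equation}
\calF_u-\calF_0=\mathcal B(u)-\int\ell\,dm,\qquad
\ell=\log\Bigl\lvert\frac{\det(I+WG_u)}{\det(I+WG_0)}\Bigr\rvert=\log\abs{\det(I+\tau D)}.
\label{c18}
\end{equation}
So we need an upper bound for $\ell$. Put $L=E/\omega$. By Lemma~\ref{lma.c4}(ii), we
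have $\norm{\tau}\leq CL$ and $\norm{\tau-\tau_N}\leq C\sfs L$. Since $\tau_N$ is block
diagonal, \eqref{c16} gives $\abs{\Tr\tau D_1}\leq C\sfs L\mu$. Hence, by \eqref{c15},
\begin{equation}
\ell\leq C\bigl(\sfs L\mu+L\norm{D_2}+L^2\norm{D}^2\bigr).
\label{c19}
\end{equation}
We also have $\ell\leq C\log(1+\norm{\tau D})$. For $E\leq1$ we use
Lemma~\ref{lma.c8}(i) with $E\norm{R_u}\leq L$ and obtain, with $\beta=\beta_E(u)$,
\begin{equation}
\ell\leq C\log\bigl(1+CL^2E^\kappa(1+\beta)^{3/2}\bigr).
\label{c20}
\end{equation}
Let $E_1\leq E_0$ be such that $E_1^{-\kappa/8}\geq2$. It will be fixed in step~4; the
constants in steps~2 and 3 do not depend on it.

2. Let $E\leq E_1$ and $L\leq E^{-\kappa/8}$. We claim that
\begin{equation}
\ell\leq CE^{\kappa/2}(\sfs^2+\beta).
\label{c21}
\end{equation}
If $\beta\leq1$, then \eqref{c19} and Lemma~\ref{lma.c8}(i) give
$$
\ell\leq C\bigl(\sfs LE^\kappa\beta^{1/2}+L^2E^\kappa\beta+L^4E^{2\kappa}\beta\bigr),
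$$
which implies \eqref{c21}. If $\beta>1$, use \eqref{c20} and $\log(1+t)\leq Ct^{2/3}$;
this gives $\ell\leq C(E^{3\kappa/4})^{2/3}\beta$, and \eqref{c21} follows again. By
\eqref{c1}, $\int E^{\kappa/2}\sfs^2dm\leq C\Delta^2\Theta^{\kappa/2-1}$.

3. Let $E\leq E_1$ and $L>E^{-\kappa/8}$. Then $L>2$, and so $E\leq2\Delta$,
$\omega<\Delta$ and $\omega<\omega_1$, where $\omega_1=(2\Delta)^{1+\kappa/8}$. Such
$\omega$ can belong to the support of $m$ only if $\Theta=\Delta$. From \eqref{c20} and
$\log(1+L^2t)\leq2\log L+Ct^{2/3}$ we get
$$
\ell\leq C\log(2\Delta/\omega)+CE^{\kappa/2}\beta.
$$
By \eqref{c1}, the integral of the first term over $\omega<\omega_1$ is at most
$C\omega_1\log(1/\Delta)\leq C\Delta^{1+\gamma}=C\Delta^2\Theta^{\gamma-1}$.

4. Put $\mathcal N=\int_{E\leq E_1}\beta_E(u)\,dm$. Steps 2 and 3 show that
$$
\int_{E\leq E_1}\ell\,dm\leq CE_1^{\kappa/2}\mathcal N+C\Delta^2\Theta^{\gamma-1}.
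$$
Fix $E_1$ so that the coefficient of $\mathcal N$ here is at most $c_0/4$. From now on
the constants may depend on $E_1$, and we assume that $9\Theta\leq E_1$.

For $E>E_1$ we have $L\leq2$. By \eqref{c19} and Lemma~\ref{lma.c8}(ii),
$\ell\leq CE^{-2}(\Delta^2+N^2)$, and so
$$
\int_{E>E_1}\ell\,dm\leq C(\Delta^2+N^2).
$$
By \eqref{c14}, $N^2\leq CE\beta_E(u)$ for every $E\leq1$. Therefore
$\mathcal N\geq cN^2\int_{E\leq E_1}E^{-1}dm$. By \eqref{c2}, the last integral tends to
infinity as $\Theta\to0$. So for small $g$ the term $CN^2$ is at most
$c_0\mathcal N/4$.

5. By Lemma~\ref{lma.c7}, $\mathcal B(u)\geq c_0\mathcal N$. Substituting all this into
\eqref{c18}, we obtain
$$
\calF_u-\calF_0\geq\tfrac12c_0\mathcal N-C\Delta^2\Theta^{\gamma-1}.
$$
Finally, $E\leq9\Theta$ for $\omega\in[\Theta,8\Theta)$. So \eqref{c2} gives
$\mathcal N\geq\Theta\beta_{9\Theta}(u)\geq9^{-3}\Theta\beta_\Theta(u)$, and \eqref{c3}
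follows. \qed

\section{Proofs of Theorems~\ref{th2}, \ref{th3} and \ref{th4}}\label{sec.d}

If $T>0$ or $H$ is invertible, we can differentiate \eqref{b5} under the integral sign.
Using \eqref{b4}, we get
\begin{equation}
\frac{d}{dt}\Omega(H+t\calV,H)\Big|_{t=0}=-\Tr\calV f_T'(H)=\Tr\calV(\Gamma-\tfrac12I),
\label{d1}
\end{equation}
where $\Gamma$ is associated with $H$ as in Section~\ref{sec.b5}.

\subsection{Equilibrium pair potentials}\label{sec.d1}

\begin{proof}[Proof of Theorem~\ref{th2}]
1. Let $\Psi_k=e^{i\phi}(\Delta+u_k)$ be a minimising sequence. Since
$F(\phi)\leq\calF_0$, the estimate \eqref{c3} gives
$\limsup\Theta\beta_\Theta(u_k)\leq C\Delta^2\Theta^{\gamma-1}$. For a fixed $\Theta$,
$\beta_\Theta^{1/2}$ is an equivalent norm on $\calU$. So a subsequence of $u_k$
converges weakly in $\calU$, and hence pointwise. This proves the existence. It also
shows that every equilibrium pair potential has the form $e^{i\phi}(\Delta+u)$ with
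$u\in\calU$ and
\begin{equation}
\Theta\beta_\Theta(u)\leq C\Delta^2\Theta^{\gamma-1}.
\label{d2}
\end{equation}
Lemma~\ref{lma.c5} with $E=\Theta$ now gives $u=u_1+u_2$, where $u_1,u_2\in\calU$ and
\begin{equation}
\norm{u_1}_2^2\leq C\Delta^2\Theta^{\gamma-1},\qquad\norm{u_2}_\infty\leq C\Delta\Theta.
\label{d3}
\end{equation}
This is \eqref{b9}.

2. Let $\Psi_k\to\Psi$ pointwise. The sequence $\Psi_k$ is uniformly bounded, and so
$H(\Psi_k)\to H(\Psi)$ strongly; the same is then true of the resolvents at $i\omega$,
$\omega>0$. For a finitely supported $v$ we have
$\liminf(\calF(\Psi_k+v)-\calF(\Psi_k))\geq0$. By the chain rule and dominated
convergence in \eqref{b5}, this yields
$$
g^{-1}\sum_x(\abs{\Psi+v}^2-\abs{\Psi}^2)+\Omega(H(\Psi+v),H(\Psi))\geq0.
$$
Replace $v$ by $tv$ and differentiate at $t=0$. By \eqref{d1}, we obtain
$\Re\sum_x\overline{v(x)}\,(\Psi(x)/g+\Gamma_{12}(x,x))=0$. As $v$ is arbitrary,
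\eqref{b10} follows.
\end{proof}

\subsection{Bound states}\label{sec.d2}

\begin{proof}[Proof of Theorem~\ref{th3}]
1. Let $z=\Delta\zeta$, where $\zeta\in\C$ and
$\abs{\zeta}\leq\max\{\abs{\zeta_1},\abs{\zeta_2}\}$. The constants below may depend on
$\zeta_1$, $\zeta_2$. We have $\norm{R_0(z)}\leq C/\Delta$ and
$R_0(z)=R_0(0)+zR_0(0)R_0(z)$. The operator $R_0(0)$ is given by \eqref{c6} with
$\omega=0$, $E=\Delta$. So, by \eqref{c4} and \eqref{d3},
\begin{gather*}
\norm{\chi R_0(z)}+\norm{R_0(z)\chi^*}\leq C\Delta^{-1/2},\\
\norm{UR_0(z)}\leq C\bigl(\Delta^{-1/2}\norm{u_1}_2+\Delta^{-1}\norm{u_2}_\infty\bigr)
\leq C\Theta^{\gamma/2}.
\end{gather*}
By Lemma~\ref{lma.c3}(i), the matrix entries of $R_0(0)$ are bounded. Hence
$$
\norm{UR_0(z)\chi^*}\leq C\norm{u_1}_2+C\Delta^{-1/2}\norm{u_2}_\infty
+\abs{z}\norm{UR_0(0)}\norm{R_0(z)\chi^*}\leq C\Delta^{1/2}\Theta^{\gamma/2}.
$$
It follows that for small $g$ the resolvent $R_u(z)=R_0(z)(I+UR_0(z))^{-1}$ exists, and
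$$
G_u(z)-G_0(z)=-\chi R_u(z)UR_0(z)\chi^*=O(\Theta^{\gamma/2}).
$$

2. Formula \eqref{c6} remains valid for $i\omega=z$, with
$$
E=\Delta\sqrt{1-\zeta^2},\qquad\sfc=\frac{-i\zeta}{\sqrt{1-\zeta^2}},\qquad
\sfs=\frac1{\sqrt{1-\zeta^2}},
$$
where $\Re E>0$ and $A\pm iB=\chi(h_0\mp iE)^{-1}\chi^*$. By Lemma~\ref{lma.c3}(ii),
replacing $A$, $B$ by $A(0)$, $B(0)$ changes $G_0(z)$ by $O(\Delta)$. Thus, by
Lemma~\ref{lma.c4}(i) and (iii), uniformly in $\zeta$,
$$
\frac{\det(I+WG_u(\Delta\zeta))}{\det(I+WG_N(0))}
=\prod_je^{i\theta_j/2}\Bigl(\cos\frac{\theta_j}2-\frac{\zeta}{\sqrt{1-\zeta^2}}\sin\frac{\theta_j}2\Bigr)
+O(\Theta^{\gamma/2}).
$$
In the unit disc, the $j$-th factor has exactly one zero $\zeta=\cos(\theta_j/2)$, and
this zero is simple.

By the Weinstein--Aronszajn formula \cite[Section~IV.6]{Kato}, the spectrum of
$H_*+U+W$ outside $\sigma(H_*+U)$ consists of the zeros of $\det(I+WG_u(z))$, and the
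order of a zero equals the multiplicity of the eigenvalue. In particular, these zeros
are real. It remains to apply Rouch\'e's theorem on the circle with the diameter
$[\zeta_1,\zeta_2]$.
\end{proof}

\subsection{The current}\label{sec.d3}

\begin{proof}[Proof of Theorem~\ref{th4}]
In this proof the constants may depend on $\delta$, and $\omega$ ranges over the support
of $m$; for $T=0$ this includes $\omega=0$.

1. For small $g$ we have
\begin{equation}
I-\sfs^2P(E)\geq cI,\qquad I-\sfs^2P(0)\geq cI.
\label{d4}
\end{equation}
Indeed, if $T\geq\delta\Delta$, then $\omega\geq\pi\delta\Delta$ and so $1-\sfs^2\geq c$.
Otherwise $P(0)\leq(1-\delta^2)I$ by \eqref{b11}. In this case we use \eqref{c13} for
$E$ below a small constant, and $\sfs\leq1/2$ for the remaining $E$. Thus
$\Lambda\leq C$. By Lemma~\ref{lma.c4}(ii) and \eqref{c6}, the operators $\tau$ and
$G_0$ are bounded and their off-diagonal blocks are $O(\sfs)$.

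2. Let $E\leq1$. Since $E\geq\Theta$, \eqref{d2} gives
\begin{equation}
\beta=\beta_E(u)\leq CE^{-1}\Delta^2\Theta^{\gamma-1}\leq C\Theta^\gamma.
\label{d5}
\end{equation}
By \eqref{c4} and \eqref{c14}, $\norm{UR_0}\leq C\beta^{1/2}$. So for small $g$ the
resolvent $R_u$ exists and $\norm{R_u}\leq2/E$. Lemma~\ref{lma.c8}(i) gives
$$
\mu+\norm{D}\leq CE^\kappa\beta^{1/2},\qquad\norm{D_2}\leq CE^\kappa\beta.
$$
For $E\geq1$ we use Lemma~\ref{lma.c8}(ii), where
$N^2\leq C\Theta\beta_\Theta(u)\leq C\Delta^2\Theta^{\gamma-1}$. In both cases
$\norm{\tau D}\leq1/2$ for small $g$, and so $I+WG_u=(I+WG_0)(I+\tau D)$ is invertible.
For $T=0$, taking $\omega=0$, we conclude that $H(\Psi)$ is invertible.

3. Consider the family
$$
W(t)=\diag\bigl(e^{-it\Pi_a}V_1e^{it\Pi_a},\,-e^{it\Pi_a}V_2e^{-it\Pi_a}\bigr),
$$
and denote the derivative at $t=0$ by a dot. Then
$\dot W=\diag(i[V_1,\Pi_a],i[V_2,\Pi_a])$ has zero trace. The second term in the
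definition of $J_a$ is real, and so it equals
$\Tr(i[\overline V_\downarrow,\Pi_a]\Gamma_{22})$. Therefore, by \eqref{d1},
$$
J_a=\frac{d}{dt}\Omega(H_*+U+W(t),H_*+U)\Big|_{t=0}.
$$
The operator $\diag(e^{it\Pi_a},e^{it\Pi_a})$ commutes with $H_*$, and the conjugation
by it turns $W(t)$ into $W$ with $\phi_a$ replaced by $\phi_a+2t$. So for $U=0$ the
above derivative equals $2\partial_{\phi_a}\calF_0$. Defining $\tau$ and $\ell$ with
$W(t)$ in place of $W$, we obtain
\begin{equation}
J_a=2\partial_{\phi_a}\calF_0-\int\dot\ell\,dm,\qquad
\dot\ell=\Re\Tr\bigl(\dot\tau D(I+\tau D)^{-1}\bigr).
\label{d6}
\end{equation}

4. We have $\dot\tau=(I-\tau G_0)\dot W(I-G_0\tau)$. By step~1, $\dot\tau$ is bounded and
its off-diagonal blocks are $O(\sfs)$. Using \eqref{c16}, we get
$\abs{\dot\ell}\leq C(\sfs\mu+\norm{D_2}+\norm{D}^2)$. By step~2, this is at most
$CE^\kappa(\sfs^2+\beta)$ for $E\leq1$ and at most $CE^{-2}(\Delta^2+N^2)$ for $E\geq1$.
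Now \eqref{c1} and the first inequality in \eqref{d5} give
$$
\int\abs{\dot\ell}\,dm\leq C\Delta^2\Theta^{\gamma-1}.
$$

5. In view of \eqref{d4}, we can differentiate \eqref{c11} and \eqref{c12} under the
integral sign. This gives
$$
2\partial_{\phi_a}\calF_0=\int\sfs^2\Tr\bigl((I-\sfs^2P(E))^{-1}\partial_{\phi_a}P(E)\bigr)dm,
$$
and the same formula for $2\partial_{\phi_a}\Phi$ with $P(0)$ in place of $P(E)$. By
\eqref{c13} and \eqref{d4}, the two integrals differ by at most
$C\int\sfs^2E^{1/2}dm\leq C\Delta^2\Theta^{-1/2}$. Together with \eqref{d6} and step~4,
this completes the proof.
\end{proof}

\end{document}
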